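# A short proof of the concentration–compactness principle for variable exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the concentration–compactness principle of Fernández Bonder and Silva in $W_0^{1,p(\cdot)}(\Omega)$. At small energy, the Sobolev inequality becomes a linear inequality between integrals, with no loss in the constant. In the limit this yields one local comparison of measures, which gives both the atomic structure and the sharp bound on the atoms. The same proof covers every pair of continuous exponents for which the statement is true.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be open, and let $X$ be either $\Omega$ or $\overline\Omega$. Let $p,q$ be continuous functions on $X$ with
$$1<\inf p\le \sup p<n,\qquad 1\le q\le p^*:=\frac{np}{n-p},$$
and put $\mathcal A=\{x\in X: q(x)=p^*(x)\}$.

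Integrals with no indicated measure are Lebesgue integrals over $\Omega$, and $|f|^p$ means $|f(x)|^{p(x)}$. The Luxemburg norm is $\|f\|_p=\inf\{\lambda>0:\int|f/\lambda|^p\le1\}$. Let $W=W_0^{1,p(\cdot)}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ for the norm $\|f\|_p+\|\nabla f\|_p$, and let
$$S=S(\Omega)=\inf_{0\ne f\in C_c^\infty(\Omega)}\frac{\|\nabla f\|_p}{\|f\|_q}.$$
Measures are Radon measures on $X$, and weak-$*$ convergence is tested against $C_c(X)$.

**Theorem 1.** *Assume that the Sobolev inequality holds, that is, $S>0$. Suppose that*
$$u_j\rightharpoonup u\ \text{ in } W,\qquad |\nabla u_j|^p\,dx\overset{*}{\rightharpoonup}\mu,\qquad |u_j|^q\,dx\overset{*}{\rightharpoonup}\nu .$$
*Then there are at most countably many distinct points $x_i\in\mathcal A$, and numbers $\nu_i,\mu_i>0$, such that*
$$\nu=|u|^q\,dx+\sum_i\nu_i\delta_{x_i},\tag{1}$$
$$\mu\ge|\nabla u|^p\,dx+\sum_i\mu_i\delta_{x_i},\tag{2}$$
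$$S\,\nu_i^{1/p^*(x_i)}\le\mu_i^{1/p(x_i)}.\tag{3}$$

For $X=\Omega$ this is Theorem 1.1 of Fernández Bonder and Silva [7]. The choice $X=\overline\Omega$ also records concentration at the boundary.

The condition $S>0$ is also used in [7], where it is supplied by Proposition 2.2 (we use the numbering of the arXiv version). It holds, for example, when $\Omega$ is bounded and $p$ is log-Hölder continuous [5, §8.3]. We state it explicitly because continuity of the exponents does not imply it, and the statement can fail without it. Section 3 settles the case $S=0$ completely.

### Previous proofs

For constant exponents the theorem is due to Lions [12]. For variable exponents it was proved in [7] and, independently for $q\equiv p^*$, by Fu [9]. Fernández Bonder, Saintier and Silva [8] replaced $S$ in (3) by a local constant. There are fractional [11], anisotropic [4] and Musielak–Orlicz [1] extensions.

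The established proof, given in [7] and reused in [8] and [4], follows Lions and has four stages.

1. A Brezis–Lieb lemma [2] reduces (1) to the case $u=0$.
2. Passing to the limit in Luxemburg norms gives a reverse Hölder inequality between two limit measures.
3. A measure-theoretic lemma deduces that one of them is atomic. In [7] this takes Lemmas 3.1–3.3, which use the Radon–Nikodym theorem and the Lebesgue decomposition.
4. A second localization proves (3). In [7] it uses rescaled cutoffs $\phi_\varepsilon$, norm–modular estimates on shrinking balls, and a Hölder estimate for $u\nabla\phi_\varepsilon$.

Stage 3 can be shortened by differentiating measures, as Evans does for constant exponents [6]. The shortest version I know partitions the non-atomic part into sets of small mass; see [3] for a recent use. These shortcuts still require a superlinear inequality between the limit measures, and a separate treatment of the atoms.

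### What is new

The contribution is the proof. It replaces the four stages by a single *linear* comparison of measures, inequality (8) below, which contains a free parameter $t$. Where $\mu$ has no atom, $t$ can be arbitrarily large, and this gives (1). At an atom, letting $t$ increase to its threshold gives (3).

The proof needs no Brezis–Lieb lemma, reverse Hölder lemma, Radon–Nikodym theorem, differentiation of measures, small-mass partition or rescaled cutoff. No norm with respect to a limit measure appears. Beyond basic integration theory, it uses only the classical constant-exponent Rellich–Kondrachov theorem and the weak lower semicontinuity of convex functionals.

Two ingredients have clear precedents. Estimate (6) is a crude one-sided substitute for the lemma of [2]. Working below an energy threshold determined by a point mass is familiar from $\varepsilon$-regularity and from the Moser–Trudinger setting; see Hang [10].

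## 2. Proof of Theorem 1

Open balls $B$ about a point of $X$ are always taken small enough that $\overline B\cap X$ is compact. For exponents and measures, "on $B$" means on $B\cap X$.

**Lemma.** *Let $f\in W$ be supported in a ball on which $p\le r\le q$ for some constant $r$. If $\int|\nabla f|^p\le1$, then*
$$\int|Sf|^q\le\int|\nabla f|^p.$$

*Proof.* Put $\lambda=\|\nabla f\|_p\le1$. By density and Fatou's lemma, $\|Sf\|_q\le\lambda$, so we may assume $\lambda>0$. Then $\int|Sf/\lambda|^q\le1=\int|\nabla f/\lambda|^p$. Since $\lambda^q\le\lambda^r\le\lambda^p$ on the ball, we get $\int|Sf|^q\le\lambda^r\le\int|\nabla f|^p$. ∎

### Two standard facts

For $0\le\phi\in C_c(X)$, the functionals $\int\phi|\nabla f|^p$ and $\int\phi|f|^q$ are convex on $W$ and, by Fatou's lemma, lower semicontinuous. Hence they are weakly lower semicontinuous, and
$$\mu\ge|\nabla u|^p\,dx,\qquad \sigma:=\nu-|u|^q\,dx\ge0.\tag{4}$$
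The measure $\mu$ is finite, because $(u_j)$ is bounded in $W$.

Put $v_j=u_j-u$. For every $x\in X$ and every small ball $B$ about $x$,
$$v_j\to0\ \text{ in }L^{p(\cdot)}(B),\qquad\text{and also in }L^{q(\cdot)}(B)\text{ if }x\notin\mathcal A.\tag{5}$$
Indeed, choose a constant $r<p^*(x)$ that exceeds $p(x)$, and also exceeds $q(x)$ if $x\notin\mathcal A$. For small $B$, it exceeds the same exponents throughout $B$, and $s=\inf_Bp$ satisfies $s^*>r$. Extended by zero, $v_j\rightharpoonup0$ in $W^{1,s}(B)$. Rellich–Kondrachov gives $v_j\to0$ in $L^r(B)$, which implies (5).

After passing to a subsequence, we may therefore assume that $u_j\to u$ almost everywhere.

### Step 1: two pointwise estimates

Fix $\alpha,\beta>1$ with $1/\alpha+1/\beta=1$, so that $|a+b|\le\max\{\alpha|a|,\beta|b|\}$ for all vectors $a,b$. Define the finite measure
$$m=\alpha^p\mu+|\beta\nabla u|^p\,dx .$$
Let $B$ be as in (5), and let $0\le\phi\in C_c^\infty(B)$. Since $u_j=v_j+u$ and $\nabla(\phi v_j)=\phi\nabla u_j+(v_j\nabla\phi-\phi\nabla u)$, we have
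$$|u_j|^q\le|\alpha v_j|^q+\min\{|u_j|,\beta|u|\}^q,$$
$$|\nabla(\phi v_j)|^p\le|\alpha\phi\nabla u_j|^p+|\beta(v_j\nabla\phi-\phi\nabla u)|^p .$$

Multiply the first line by $\phi^q$ and integrate. By dominated convergence its last term tends to $\int\phi^q|u|^q$, so
$$\int\phi^q\,d\sigma\le\liminf_j\int|\alpha\phi v_j|^q.\tag{6}$$
Integrate the second line. By (5) its last term tends to $\int|\beta\phi\nabla u|^p$, so
$$\limsup_j\int|\nabla(\phi v_j)|^p\le\int\phi^p\,dm.\tag{7}$$

By (5) and (6), **$\sigma$ vanishes near every point outside $\mathcal A$.**

### Step 2: the local comparison

*If $x\in\mathcal A$ and $t>0$ satisfy $t^{p(x)}m(\{x\})<1$, then*
$$(St/\alpha)^{q}\,\sigma\le t^{p}\,m\qquad\text{on some ball about }x.\tag{8}$$

Since $p(x)<q(x)$, we can choose a ball $B$ about $x$, as in (5), with
$$\sup_Bp\le\inf_Bq\qquad\text{and}\qquad\int_Bt^p\,dm<1 .$$
Let $\phi\in C_c^\infty(B)$ with $0\le\phi\le t$. By (7), the Lemma applies to $\phi v_j$ for all large $j$. Using (6) with $S\phi/\alpha$ in place of $\phi$, then the Lemma, and then (7), we obtain
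$$\int(S\phi/\alpha)^q\,d\sigma\le\liminf_j\int|S\phi v_j|^q\le\limsup_j\int|\nabla(\phi v_j)|^p\le\int\phi^p\,dm .$$
For a compact set $K\subset B\cap X$, let $\phi\to t\mathbf 1_K$ pointwise. Dominated convergence gives (8) for $K$, and inner regularity gives it for all Borel subsets of $B\cap X$.

### Step 3: choosing $t$

The set $D=\{x\in\mathcal A:\mu(\{x\})>0\}$ is at most countable. Fix $\varepsilon>0$.

If $x\in\mathcal A\setminus D$, then $m(\{x\})=0$, so every $t>0$ is allowed in (8). Take $t$ so large that the continuous function $(\alpha/S)^qt^{p-q}$ is less than $\varepsilon$ at $x$. Then $\sigma\le\varepsilon m$ on a ball about $x$. By Step 1, the same is true if $x\notin\mathcal A$.

Countably many of these balls cover $X\setminus D$, and $\sigma\le\varepsilon m$ holds on their union. Thus $\sigma(X\setminus D)\le\varepsilon m(X)$ for every $\varepsilon>0$, so $\sigma$ is concentrated on $D$.

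Let $x_i\in D$ be the atoms of $\sigma$, and put $\nu_i=\sigma(\{x_i\})>0$ and $\mu_i=\mu(\{x_i\})>0$. This proves (1). It also proves (2), because $\mu$ dominates each of the mutually singular measures $|\nabla u|^p\,dx$ and $\sum_i\mu_i\delta_{x_i}$.

Finally, $m(\{x_i\})=\alpha^{p(x_i)}\mu_i$, so every $t<\alpha^{-1}\mu_i^{-1/p(x_i)}$ is allowed at $x_i$. Evaluating (8) on $\{x_i\}$ gives $(St/\alpha)^{q(x_i)}\nu_i<1$ for all such $t$. Hence
$$S\,\nu_i^{1/q(x_i)}\le\alpha^2\mu_i^{1/p(x_i)}.$$
Since $q(x_i)=p^*(x_i)$, letting $\alpha\downarrow1$ proves (3). ∎

## 3. The case $S=0$

This section is not needed for Theorem 1. It shows that the proof above covers every case in which the statement is true.

Following [8], define the local Sobolev constant at $x\in X$ by
$$S_x=\sup_{\rho>0}S\big(\Omega\cap B(x,\rho)\big)\in[S,\infty].$$

**Proposition 2.** *Drop the assumption $S>0$. The conclusion of Theorem 1 holds for all sequences as in that theorem if and only if $S_x>0$ for every $x\in\mathcal A$. In that case (3) holds with $S_{x_i}$ in place of $S$.*

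The last assertion recovers the refinement in [8].

*Proof.* Suppose that $S_x>0$ on $\mathcal A$. Section 2 used the Sobolev inequality only in Step 2, through the Lemma, for the functions $\phi v_j$. These are limits in $W$ of functions in $C_c^\infty(\Omega\cap B)$. So for any $0<c<S_x$, shrinking $B$ gives (8) with $c$ in place of $S$. Step 3 is unchanged if $c$ depends on $x$. Letting $c\uparrow S_{x_i}$ at the end gives the refined form of (3).

Conversely, suppose that $S_x=0$ for some $x\in\mathcal A$. Choose $u_j\in C_c^\infty(\Omega\cap B(x,1/j))$ with $\int|u_j|^q=1$ and $\|\nabla u_j\|_p\le1/j$. Near $x$ we have $q-p\ge\eta$ for some $\eta>0$. Splitting according to whether $|u_j|\le M$, we get, for every $M\ge1$ and all large $j$,
$$\int|u_j|^p\le M^n|B(x,1/j)|+M^{-\eta}.$$
Thus $u_j\to0$ in $W$, with $\mu=0$ and $\nu=\delta_x$. Now (1) forces an atom at $x$, and (2) cannot hold with $\mu_i>0$. ∎

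The critical Sobolev embedding is known to fail for some continuous exponents [5, §8.3]. For completeness, here is an example in which $S_x=0$ at an interior critical point.

**Example.** Let $\Omega=B(0,1)$ and fix a constant $1<a<n$. Choose $\psi\in C_c^\infty(B(0,2))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,1)$. For $j\ge1$ put $z_j=2^{-j}e_1$ and $r_j=2^{-j-3}$. The balls $B(z_j,2r_j)\subset\Omega$ are disjoint. Define
$$q(x)=a^*+\sum_{j\ge1}\frac1{\sqrt j}\,\psi\Big(\frac{2(x-z_j)}{r_j}\Big),\qquad p=\frac{nq}{n+q}.$$
Both exponents are continuous on $\overline\Omega$, with $q=p^*$ and $a\le p\le\sup p<n$.

Let $f_j(x)=r_j^{-n/a^*}\psi((x-z_j)/r_j)$. Since $p=a$ wherever $\nabla f_j\neq0$, scaling gives $\|\nabla f_j\|_p=\|\nabla\psi\|_{L^a(\mathbb R^n)}$. On the other hand, integrating over $B(z_j,r_j/2)$ gives
$$\int|f_j|^q\ge|B(0,\tfrac12)|\;r_j^{-n/(a^*\sqrt j)}\longrightarrow\infty .$$
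As $q$ is bounded, $\|f_j\|_q\to\infty$. The supports of the $f_j$ shrink to the origin, so $S_0=0$. By Proposition 2, continuity of $p$ and $q$ alone does not suffice for the principle.
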